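# Measurable solutions of the functional equation of the smoothing transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** For nonnegative random weights $T_i$, Alsmeyer, Biggins and Meiners showed that the decreasing solutions of $f(t)=\mathbb E\prod_i f(tT_i)$ with $f(0+)=1$ are Weibull mixtures. We prove that, if the number of positive weights has finite mean, this description holds up to a null set for every measurable solution with values in $[0,1]$. No monotonicity, continuity or boundary condition is needed. When the mean is infinite, the description still holds under their assumptions on the weights, provided that $f(t)\to1$ as $t\downarrow0$ or, under the logarithmic version of those assumptions, that it does so at a power rate. Two counterexamples, one of them continuous, show that these provisos cannot be dropped.

## 1. Introduction

Let $T=(T_i)_{i\ge1}$ be nonnegative random weights, listed so that the $N\le\infty$ positive ones come first. By a *solution* we mean a Borel function $f:(0,\infty)\to[0,1]$ with
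$$f(t)=\mathbb E\prod_{i=1}^N f(tT_i)\qquad(t>0).\tag{1.1}$$
Solutions that are Laplace transforms describe the fixed points of $X\overset d=\sum_iT_iX_i$, and those that are survival functions describe the fixed points of $X\overset d=\inf_iX_i/T_i$. Both kinds are decreasing. The theory leading from [8, 11, 5] to the description of all decreasing solutions by Alsmeyer, Biggins and Meiners [2] relies on this. Our aim is to do without any regularity of $f$.

Put $m(\theta)=\mathbb E\sum_{i\le N}T_i^\theta$. Except in Proposition 3.1, we make the standing assumptions of [2]:

- **(A1)** $\mathbb P(T\in\{0,1\}^{\mathbb N})<1$.
- **(A2)** $\mathbb EN>1$.
- **(A3)** For some $\alpha>0$, $m(\alpha)=1$ and $m>1$ on $[0,\alpha)$.

Call $T$ *$r$-geometric* if its positive weights generate the group $r^{\mathbb Z}$ with $r>1$, and *nongeometric* if they generate a dense subgroup of $(0,\infty)$. The following special case illustrates our results.

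**Theorem 1.1.** *Suppose that (A1)–(A3) hold, $\mathbb EN<\infty$ and $T$ is nongeometric. Let $W$ be a finite, nonnegative random variable, not a.s. zero, with*
$$W\overset d=\sum_iT_i^\alpha W_i,\tag{1.2}$$
*where the $W_i$ are i.i.d. copies of $W$ independent of $T$. Then for every solution $f$ there is an $h\in[0,\infty]$ such that $f(t)=\mathbb E\exp(-hWt^\alpha)$ for almost every $t$.*

Here $\infty\cdot0=0$. Such a $W$ exists by [11].

The difficulty is that the weights may have a singular law. Then (1.1) has no smoothing effect, and $1-f$ could live on sets that become extremely sparse near $0$. This does happen when $\mathbb EN=\infty$.

As in [13, 5, 2], we work with the limits of multiplicative martingales. We first show that their negative logarithms are pathwise superharmonic. For the reverse inequality, an entropy bound produces an exchangeable sequence with an absolutely continuous directing measure, and a growth estimate identifies that measure. The use of de Finetti's theorem for the *linear* Choquet–Deny equation is known from [4, 14].

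## 2. Main results

Write $m'(\alpha)=\mathbb E\sum_iT_i^\alpha\log T_i$ when this exists, and $V=\sum_iT_i^\alpha$. The remaining assumptions of [2] are these.

- **(A4a)** $m'(\alpha)\in(-\infty,0)$ and $\mathbb EV\log^+V<\infty$.
- **(A4b)** $m(\theta)<\infty$ for some $\theta\in[0,\alpha)$.
- **(A4)** (A4a) or (A4b) holds.
- **(A5)** Some finite, nonnegative $W$, not a.s. zero, satisfies (1.2).

Condition (A5) is automatic if $N<\infty$ a.s. or if (A4a) holds [2, Proposition 2.1]. So $\mathbb EN<\infty$ implies both (A4) and (A5). Let $\varphi$ be the Laplace transform of $W$, with $\varphi(\infty)=q:=\mathbb P(W=0)$.

We call $f$ *classical* if
$$f(t)=\varphi(h(t)t^\alpha)\tag{2.1}$$
in the following sense. In the nongeometric case, $h$ is a constant in $[0,\infty]$ and (2.1) holds almost everywhere. In the $r$-geometric case, $h$ is a $[0,\infty]$-valued Borel function with $h(rt)=h(t)$, and (2.1) holds everywhere. The right side of (2.1) is always a solution, by (1.2) and $h(tT_i)=h(t)$.

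**Theorem 2.1.** *If (A1)–(A3) hold and $\mathbb EN<\infty$, then every solution is classical.*

Call $T$ *spread out* if some convolution power of $\mathbb E\sum_{i\le N}\delta_{-\log T_i}$ is not singular.

**Theorem 2.2.** *Suppose that (A1)–(A5) hold. A solution $f$ is classical in each of the following cases:*

*(a) $T$ is geometric or spread out;*

*(b) $m'(\alpha)=0$;*

*(c) (A4b) holds and $f(0+)=1$;*

*(d) $1-f(t)=O(t^\varepsilon)$ as $t\downarrow0$, for some $\varepsilon>0$;*

*(e) $1-f(t)\le C(1-f(st))$ for some $C$, all $s\in[1,e]$ and all small $t$.*

It is natural to expect that (A1)–(A5) alone suffice, at least for continuous $f$ with $f(0+)=1$. This is false.

**Theorem 2.3.** *(a) There are weights satisfying (A1)–(A5), (A4a) and (A4b), with $\mathbb EN^p<\infty$ for all $p<1$ and $m(\theta)<\infty$ for all $\theta>0$, that admit a nonclassical solution.*

*(b) There are weights satisfying (A1)–(A5) and (A4a), with $N<\infty$ a.s., that admit a continuous nonclassical solution with $1-f(t)=O(|\log t|^{-1/8})$ as $t\downarrow0$.*

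Thus $\mathbb EN<\infty$ in Theorem 2.1 cannot be replaced by any lower power moment, and neither hypothesis in Theorem 2.2(c) can be omitted.

## 3. Further results and discussion

The exceptional null set is empty if $f$ is left- or right-continuous. In general it is unavoidable. For $T=(1/2,1/3)$, a solution is given by $f(2^{-i}3^{-j})=\exp(-2^{-i-j})$ for $i,j\in\mathbb Z$ and $f=1$ elsewhere.

The method also applies when (A3) fails.

**Proposition 3.1.** *Suppose that $m(\theta)>1$ for all real $\theta$, and that weights in $(0,1)$ and in $(1,\infty)$ both occur with positive probability. Then every solution is a.e. constant if $T$ is nongeometric, and constant on each set $sr^{\mathbb Z}$ if $T$ is $r$-geometric.*

This completes the classification whenever $1<\mathbb EN<\infty$ and $\mathbb E\#\{i:T_i=1\}<1$. Indeed, either (A3) holds, or it holds for the weights $1/T_i$ (consider $f(1/t)$), or Proposition 3.1 applies.

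There is also a zero–one law for the branching random walk $(S(v))$ defined in Section 4.

**Corollary 3.2.** *Under the assumptions of Theorem 1.1, let $B\subset\mathbb R$ be a Borel set. The probability that $x+S(v)\in B$ for infinitely many $v$ is either $0$ for a.e. $x$ or $1-q$ for a.e. $x$.*

We next compare with earlier work. Theorem 2.2 of [2] treats decreasing $f$ with $f(0+)=1$ under (A1)–(A5). Theorem 13.2 there replaces monotonicity by uniform continuity of $\log(1-f(e^{-x}))$ for large $x$, and the authors suggest that this class can be widened. Both classes fall under our Theorem 2.2(e), while Theorem 2.3(b) shows that plain continuity is not enough. We use results of [2], listed in Section 4, and do not reprove them.

Alsmeyer and Mallein [3] treat decreasing solutions by another method. When $m'(\alpha)=0$, they replace (A4b) by logarithmic moment conditions. Our proof of Theorem 2.2(b) uses (A4) only through the uniqueness of $\varphi$ up to scale, so it applies under their conditions too. For analytic uniqueness results on possibly nonmonotone waves of convolution equations with integrable kernels, see [7, 1].

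We do not determine the exact rate, between Theorem 2.2(d) and Theorem 2.3(b), at which nonclassical solutions appear under (A4a).

Sections 4–6 contain the preparations and Section 7 the main argument. The positive results are proved in Section 8, and Theorem 2.3 in Section 9.

## 4. The associated branching model

Attach i.i.d. copies of $T$ to the vertices of the Ulam–Harris tree, on the canonical space $\Omega$. Let $L(v)$ be the product of the weights on the path to $v$. Discard the vertices with $L(v)=0$ and put $S(v)=-\log L(v)$. Write $N_n$ for the size of generation $n$, $\mathcal A_n$ for the $\sigma$-field generated by the copies at $|v|<n$, and $[\Psi]_v$ for the functional $\Psi$ evaluated on the subtree at $v$.

Let $\mu=\mathbb E\sum_i\delta_{S(i)}$. Let $\mu^{[K]}$ be defined in the same way using only those $i\le K$ with $|S(i)|\le K$. Let $(S_n)$ be the random walk with step law $\mu_\alpha(dy)=e^{-\alpha y}\mu(dy)$. The closed group $\mathbb G$ generated by $\mu$ is $\mathbb R$ or $(\log r)\mathbb Z$. From now on, "a.e." refers to its Haar measure $\lambda$, that is, Lebesgue or counting measure.

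For a solution $f$, put $u(x)=f(e^{-x})$ and $g=1-u$, so that $u(x)=\mathbb E\prod_iu(x+S(i))$. We also call $u$ a solution. Since $f(s\,\cdot)$ is a solution for every $s>0$, it is enough to prove that
$$u(x)=\varphi(he^{-\alpha x})\quad\text{for some }h\in[0,\infty]\text{ and a.e. }x\in\mathbb G.\tag{4.1}$$
As in [5], telescoping gives
$$g(x)=\mathbb E\sum_ig(x+S(i))\prod_{j<i}u(x+S(j)).\tag{4.2}$$
Replacing $g$ by $g\wedge\varepsilon$ before telescoping gives, for $0<\varepsilon<1$,
$$g(x)\ge(1-\varepsilon)^K\int(g(x+y)\wedge\varepsilon)\,\mu^{[K]}(dy).\tag{4.3}$$

By (1.2) and convexity, $q$ is the only root of $\mathbb Es^N=s$ in $[0,1)$, and $\mathbb Es^N<s$ on $(q,1)$. Hence $\mathbb Es^{N_n}\to q$ for $s\in[0,1)$. In particular, $u\ge\lim_n\mathbb P(N_n=0)=q$.

We use three results from [2], valid under (A1)–(A5).

- **(F1)** (Theorem 3.1.) The function $\varphi$ is unique up to scaling of its argument.
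- **(F2)** (Theorem 8.3.) Let $f$ be a decreasing solution with $f(0+)=1$ that takes a value in $(0,1)$. Then there is a $W'$ on $\Omega$, as in (A5), such that $\prod_{|v|=n}u(x+S(v))\to\exp(-W'e^{-\alpha x})$ a.s. for each $x\in\mathbb G$.
- **(F3)** (Lemmas 7.3, 8.6 and 9.1.) Almost surely $\inf_{|v|\ge n}S(v)\to\infty$. Let $T^>$ list the $L(v)$ of the vertices that are the first on their ancestral line with $S(v)>0$. Then $T^>$ satisfies (A1)–(A3) with the same $\alpha$ and $\mathbb G$. It inherits (A4a), and the finiteness of $m(\theta)$ for each $\theta\in[0,\alpha]$. Its step law $\mu_\alpha^>$ is the strict ascending ladder height law of $(S_n)$.

## 5. Disintegration

For a solution $u$, define
$$X_n(x)=-\sum_{|v|=n}\log u(x+S(v)),\qquad X(x)=\liminf_nX_n(x)\in[0,\infty].$$
The function $X$ is jointly measurable. We call it the *disintegration* of $u$; in [2] this name is used for $e^{-X}$.

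**Lemma 5.1.** *For each $x$, we have $X_n(x)\to X(x)$ a.s., $u(x)=\mathbb Ee^{-X(x)}$ and*
$$X(x)=\sum_i[X]_i(x+S(i))\quad\text{a.s.}\tag{5.1}$$
*Conversely, if a measurable $Y:\mathbb R\times\Omega\to[0,\infty]$ satisfies (5.1), then $\mathbb Ee^{-Y}$ is a solution with disintegration $Y$. In particular, $u_s=\mathbb Ee^{-sX}$ is a solution with disintegration $sX$, for every $s>0$.*

*Proof.* The sequence $e^{-X_n(x)}$ is a bounded martingale. Fatou's lemma gives "$\ge$" in (5.1). The negative exponentials of both sides have mean $u(x)$, so equality holds. For the converse, iterating (5.1) shows that the martingale belonging to $\mathbb Ee^{-Y}$ is $\mathbb E(e^{-Y(x)}\mid\mathcal A_n)$. ∎

**Lemma 5.2.** *For each $x$, $X(x)\ge\int X(x+y)\,\mu(dy)$ a.s.*

*Proof.* Sum (4.3) over the points $x+S(v)$ with $|v|=n$. Use $\sum(a_v\wedge\varepsilon)\ge(\sum a_v)\wedge\varepsilon$ and
$$1-e^{-X_n(x)}\le\sum_{|v|=n}g(x+S(v))\le X_n(x).$$
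Fatou's lemma then yields
$$X(x)\ge(1-\varepsilon)^K\int\big((1-e^{-X(x+y)})\wedge\varepsilon\big)\,\mu^{[K]}(dy).$$
Apply this to $u_s$, divide by $s$ and let $s\downarrow0$ along a sequence. Then let $\varepsilon\downarrow0$ and $K\to\infty$. ∎

These two lemmas need no assumption on $T$.

Translation is continuous for local convergence in measure. Hence the a.e. periods of a measurable function on $\mathbb G\times\Omega$ form a closed group. If $\mu$-a.e. $y$ is such a period, then the function a.e. does not depend on $x$.

**Lemma 5.3.** *Assume (A1)–(A5). If $e^{\alpha x}X(x)$ equals a random variable $H$ for $\lambda\otimes\mathbb P$-a.e. $(x,\omega)$, then (4.1) holds.*

*Proof.* By (5.1) and Fubini's theorem, $H=\sum_iT_i^\alpha[H]_i$ a.s. So $s=\mathbb P(H<\infty)$ satisfies $s\le\mathbb Es^N$. If $s=1$, then $H=0$ a.s. or (F1) applies. Otherwise $s\le q$, and then $u=q$ a.e. ∎

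**Lemma 5.4.** *Assume (A1)–(A5). If $Y(x):=\int_{[x,\infty)}X\,d\lambda\to0$ a.s. as $x\to\infty$, then (4.1) holds.*

*Proof.* The function $Y$ satisfies (5.1). So $\tilde f(t)=\mathbb Ee^{-Y(-\log t)}$ is a decreasing solution with $\tilde f(0+)=1$. If $\tilde f=1$ near $0$, then $Y=0$ by (F3). Otherwise (F2) gives $Y(x)=W'e^{-\alpha x}$ for $x\in\mathbb G$, simultaneously in $x$ by monotonicity. Differentiate, or take differences, and apply Lemma 5.3. ∎

**Lemma 5.5.** *Let $\nu$ be a probability law on $\mathbb G$ with mean zero. Suppose that $H:\mathbb G\to[0,\infty]$ is measurable and $H(x)\ge\int H(x+y)\nu(dy)$ a.e. Then every $y\in\operatorname{supp}\nu$ is an a.e. period of $H$.*

*Proof.* Truncation and convolution with a nonnegative function preserve the inequality, so we may take $H$ bounded and continuous. Along the $\nu$-walk from $x$, $H$ is a bounded supermartingale and converges. By the Chung–Fuchs theorem, the walk visits every neighbourhood of $x$ and of $x+y$ infinitely often. ∎

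## 6. Renewal arguments

**Lemma 6.1.** *In proving Theorem 2.1 and Theorem 2.2(a), (c), (d), (e), we may assume:*

- **(A6)** $T_i<1$ a.s. for all $i$.

*Proof.* Almost surely (5.1) holds at every vertex, and by (F3) the line defining $T^>$ has finite depth. So (5.1) holds with this line in place of the first generation. By the branching property, every solution for $T$ is a solution for $T^>$. This applies in particular to $\varphi(t^\alpha)$, so $T^>$ satisfies (A5) with the same $\varphi$.

By (F3), it remains to check that $T^>$ is spread out if $T$ is. In that case, for some $n$ the law of $S_n$ is not singular on $(0,\infty)$. If $S_n>0$, then some cyclic shift of the increments makes $n$ a strict ladder epoch [10, XII.6]. Hence $\mathbb P(S_n\in\cdot)\le n\sum_{k\le n}(\mu_\alpha^>)^{*k}$ on $(0,\infty)$. ∎

Under (A6) we have $\mu\ge\mu_\alpha$. Lemma 5.2 and the concavity of $1-e^{-t}$ therefore give
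$$X(x)\ge\int X(x+y)\mu_\alpha(dy)\ \text{ a.s.},\qquad g(x)\ge\int g(x+y)\mu_\alpha(dy).\tag{6.1}$$

**Lemma 6.2.** *Assume (A1)–(A6) and let $0<\beta<\alpha$.*

*(a) Unless $u=q$ a.e., $\lambda\{x\in[z,z+1]:g(x)>e^{-\beta x}\}\to0$ as $z\to\infty$.*

*(b) If $g(x)\to0$ as $x\to\infty$ in $\mathbb G$, then $\int_{[z,z+1]}g\,d\lambda=O(e^{-\beta z})$.*

*Proof.* Fix $\gamma\in(\beta,\alpha)$. Since $m(\gamma)>1$, we can choose $K$ and $\varepsilon$ so that $\nu(dy)=(1-\varepsilon)^Ke^{-\gamma y}\mu^{[K]}(dy)$ is a probability measure.

Suppose that $F\ge0$ is locally bounded and $F(x)\ge\int F(x+y)\nu(dy)$ for $x\ge a$. Put $\Psi(z)=\int\!\int_{[z,z+y)}F\,d\lambda\,\nu(dy)$. Integrating the inequality over $[a,z)$ gives $\Psi(z)\le\Psi(a)$. Hence
$$\int_{[z,z+1]}F\,d\lambda\le C_\nu\int_{[a,a+K]}F\,d\lambda\qquad(z\ge a).\tag{6.2}$$

For (b), choose $a$ with $g\le\varepsilon$ on $[a,\infty)\cap\mathbb G$. By (4.3), $F(x)=e^{\gamma x}g(x)$ is admissible in (6.2).

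For (a), note that (4.3) makes $F(x)=\min(e^{\gamma(x-a)}g(x),\varepsilon)$ admissible for every $a$. For large $x$, $g(x)>e^{-\beta x}$ forces $F(x)=\varepsilon$. So the upper limit in (a) is at most $C_\nu\varepsilon^{-1}e^{\gamma K}c$, where $c=\inf_a\int_{[a,a+K]}g\,d\lambda$.

Suppose that $c>0$. By (6.1), $\mathbb Eg(x+S_n)$ decreases to a bounded harmonic function. This limit is a.e. constant by the Choquet–Deny theorem, and its integral over $[0,K]$ is at least $c$. Thus $u\le s$ a.e. for some $s<1$. It follows that $u\le\mathbb Es^{N_n}\to q$ a.e. ∎

The overshoot argument in the next proof is related to the tameness lemma of [3].

**Lemma 6.3.** *Assume (A1)–(A6) and (A4a). If $g(x)=O(e^{-\varepsilon x})$ on $\mathbb G$ for some $\varepsilon>0$, then (4.1) holds.*

*Proof.* Put $\eta=\varepsilon/(3+\alpha)$ and $D(x)=e^{\alpha x}g(x)$. On $\{V\le e^{\eta x}\}$, at most $e^{(1+\alpha)\eta x}$ children have $S(i)\le\eta x$. For large $x$, their values $g(x+S(i))$ then sum to at most $e^{-\eta x}$. Since $1-e^{-t}\ge t(1-t)$, we obtain $D(x)\ge\int D(x+y)\nu_x(dy)$, where
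$$\nu_x=(1-e^{-\eta x})\,\mathbb E\Big[\mathbf 1_{\{V\le e^{\eta x}\}}\sum_{S(i)\le\eta x}e^{-\alpha S(i)}\delta_{S(i)}\Big]\le\mu_\alpha.$$
These measures increase with $x$. The defect $\delta(x)=1-\nu_x(\mathbb R)$ is at most
$$e^{-\eta x}+\mathbb E[V;V>e^{\eta x}]+\mathbb P(S_1>\eta x),$$
which is integrable at infinity by (A4a).

The chain with increment laws $\nu_x$, started at $x_0$, is a killed version of $(x_0+S_n)$. The renewal measure is uniformly bounded on unit intervals, so the chain is killed with probability at most $C\sum_{k\ge0}\delta(x_0+k)$. Fix a large $x_0\in\mathbb G$ for which this is at most $1/4$. As $\mathbb ES_1<\infty$, there is a $c$ such that the overshoot over any level exceeds $c$ with probability at most $1/4$.

Because $\nu_x$ increases, $\bar D(x)=\int_{[x,x+c+1]}D\,d\lambda$ is superharmonic for the killed chain. Stopping at the first passage over $z\ge x_0$ gives
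$$\bar D(x_0)\ge\tfrac12\int_{[z+c,z+c+1]}D\,d\lambda.$$
So the integrals of $D$ over unit intervals are bounded.

By (F3), $X(x)=\lim_n\sum_{|v|=n}g(x+S(v))$ a.s. Fatou's lemma now gives
$$\mathbb E\int_{[0,\infty)}X\,d\lambda\le\liminf_n\mathbb E\int_{[0,\infty)}e^{-\alpha x}D(x+S_n)\,\lambda(dx)<\infty,$$
and Lemma 5.4 applies. ∎

## 7. Entropy and exchangeability

**Proposition 7.1.** *Assume (A1)–(A6), and let $m(\theta)<\infty$ for some $\theta\in[0,\alpha)$. If $\theta>0$, assume also that $\int_{[z,z+1]}g\,d\lambda=O(e^{-\beta z})$ for some $\beta>\theta$. Then (4.1) holds.*

The proof takes five steps. We may suppose that $u$ is not a.e. equal to $q$.

Let $\varrho(dy)=e^{-\theta y}\mu(dy)/m(\theta)$. For $\mathbf y=(y_1,\dots,y_k)$, write $|\mathbf y|=y_1+\dots+y_k$ and $M(\mathbf y)=m(\theta)^ke^{\theta|\mathbf y|}$, so that $\mu^{\otimes k}=M\varrho^{\otimes k}$. We shall twice use that, for a function $p\ge0$ on a probability space and $a>0$,
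$$\int p\,\mathbf 1_{\{p>e^a\}}\le\frac1a\Big(1+\int p\log p\Big).\tag{7.1}$$

### Step 1: A Markov chain with bounded entropy rate

By (4.2), there is a Markov chain $(Z_n)$ on $\{g>0\}$ whose increment from $z$ has law
$$g(z)^{-1}\,\mathbb E\sum_ig(z+S(i))\prod_{j<i}u(z+S(j))\,\delta_{S(i)}.$$
This law is dominated by $g(z+y)\mu(dy)/g(z)$. So the first $k$ increments have a jointly measurable $\varrho^{\otimes k}$-density $p_k(z,\cdot)$ with
$$g(z)p_k(z,\mathbf y)\le g(z+|\mathbf y|)M(\mathbf y).\tag{7.2}$$
Since $g\le1$, their relative entropy satisfies
$$e_k(z):=\int p_k\log p_k\,d\varrho^{\otimes k}\le k\log m(\theta)+\mathbb E_z[\theta(Z_k-z)]-\log g(z).$$
If $\theta>0$, then for every bounded interval $J$, (7.2) and the hypothesis give
$$\int_Jg(x)\,\mathbb E_xe^{(\beta-\theta)(Z_k-x)}\lambda(dx)\le C_J\int e^{-\theta y}\mu^{*k}(dy)=C_Jm(\theta)^k.$$
Divide by $(2m(\theta))^k$, sum over $k$ and use Jensen's inequality. This shows that, for a.e. $x$ with $g(x)>0$,
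$$\limsup_k\frac{\mathbb E_x(Z_k-x)}k\le\frac{\log(2m(\theta))}{\beta-\theta}.$$

Whether or not $\theta=0$, there is thus a constant $c$ with $\limsup_ke_k(x)/k\le c$ for a.e. such $x$. The chain rule gives $\mathbb E_xe_k(Z_n)=e_{n+k}(x)-e_n(x)$, and hence
$$\liminf_n\mathbb E_xe_k(Z_n)\le ck\qquad(k\ge1).\tag{7.3}$$

### Step 2: A lower bound for the shifts of $X$

Fix $L>0$ and put
$$A=1-e^{-X(x)},\qquad B_k=\int\min\big(X(x+|\mathbf y|)M(\mathbf y),e^{Lk}\big)\,\varrho^{\otimes k}(d\mathbf y).$$
We claim that, for a.e. $x$ and all $k$,
$$\mathbb E(A-B_k)^+\le(c+1)/L.\tag{7.4}$$
This is trivial if $g(x)=0$. Otherwise, order each generation lexicographically and set
$$w(v)=g(x+S(v))\prod_{|v'|=|v|,\ v'<v}u(x+S(v')).$$
Then $\sum_{|v|=n}w(v)=1-e^{-X_n(x)}$. Conditioning on $\mathcal A_n$ and using the equation for $u$, induction on $n$ gives, for $\phi\ge0$,
$$\mathbb E\sum_{|v|=n}w(v)\phi(x+S(v))=g(x)\,\mathbb E_x\phi(Z_n).\tag{7.5}$$
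By (7.2), together with $w(v)\le g(x+S(v))$ and $\sum w(v)\le1$,
$$\sum_{|v|=n}w(v)\min\big(p_k(x+S(v),\mathbf y),e^{Lk}\big)\le\min\big(X_n(x+|\mathbf y|)M(\mathbf y),e^{Lk}\big).$$
Integrate against $\varrho^{\otimes k}$. The right side then tends to $B_k$ a.s., by bounded convergence. By (7.1), the left side becomes at least
$$1-e^{-X_n(x)}-\frac1{Lk}\sum_{|v|=n}w(v)\big(1+e_k(x+S(v))\big).$$
Now (7.5) and (7.3) give (7.4).

### Step 3: An exchangeable sequence

Let $\mathbb Q=\lambda'\otimes\mathbb P$, where $\lambda'$ is a probability measure equivalent to $\lambda$. Write $b=(x,\omega)$ and $X^y(b)=X(x+y)(\omega)$.

Multiply the integrand defining $B_k$ by $A_k/B_k$, where $A_k=A\wedge B_k$ and $0/0=0$. The result $\psi_k(b,\mathbf y)$ is symmetric in $\mathbf y$, is at most $e^{Lk}$, and has $\varrho^{\otimes k}$-integral $A_k$. Let $\psi_{k,j}$ be its marginal density on $j$ coordinates. Applying Lemma 5.2 $k-j$ times gives
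$$\psi_{k,j}(b,\mathbf y)\le X^{|\mathbf y|}(b)M(\mathbf y)\quad\text{a.e.}\tag{7.6}$$
Entropy relative to a product measure is superadditive over disjoint blocks of coordinates. As $A_k\le1$, it follows that
$$\lfloor k/j\rfloor\int\psi_{k,j}\log\psi_{k,j}\,d\varrho^{\otimes j}\le\int\psi_k\log\frac{\psi_k}{A_k}\,d\varrho^{\otimes k}\le Lk+1.$$
So for each $j$ the sequence $(\psi_{k,j})_k$ is uniformly integrable for $\mathbb Q\otimes\varrho^{\otimes j}$.

Along a common subsequence there are weak $L^1$ limits $\psi^{(j)}$, $j\ge0$. They are symmetric and consistent, and they satisfy (7.6). By convexity,
$$\int\psi^{(j)}\log\psi^{(j)}\,d(\mathbb Q\otimes\varrho^{\otimes j})\le Lj.$$
By (7.4), $A':=\psi^{(0)}$ satisfies
$$0\le A'\le A,\qquad\int(A-A')\,d\mathbb Q\le(c+1)/L.\tag{7.7}$$

The $\psi^{(j)}$ define a finite measure $\mathbb Q^*$ on the sequences $(b,Y_1,Y_2,\dots)$, under which $(Y_i)$ is exchangeable given $b$. By de Finetti's theorem, the empirical measures converge to a random law $\pi$, and given $(b,\pi)$ the $Y_i$ are i.i.d. with law $\pi$.

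We show that $\pi\ll\varrho$. Let $\mathcal K_R$ be the weakly closed set of laws whose entropy relative to $\varrho$ is at most $R+1$. Let $F_j$ be the event that the $j$th empirical measure is at Prokhorov distance at least $\delta>0$ from $\mathcal K_R$. Sanov's theorem [6, Theorem 6.2.10] gives $e^{Rj}\varrho^{\otimes j}(F_j)\to0$. By (7.1),
$$\mathbb Q^*(F_j)\le e^{Rj}\varrho^{\otimes j}(F_j)+\frac{Lj+1}{Rj}.$$
Hence $\mathbb Q^*(\pi\notin\mathcal K_R)\le L/R$ for all $R$, which proves the claim.

We may therefore write $\pi(dy)=\chi(y)\mu(dy)$ with $\chi$ jointly measurable. Let $\mathbb E_b$ denote conditional expectation under $\mathbb Q^*$ given $b$. Then (7.6) says that, for $\mu^{\otimes j}$-a.e. $\mathbf y$,
$$A'\,\mathbb E_b[\chi(y_1)\cdots\chi(y_j)]\le X^{|\mathbf y|}\qquad\mathbb Q\text{-a.s.}\tag{7.8}$$

### Step 4: Passage to the diagonal

The map $y\mapsto(y,\chi(y))$ is measurable into the separable metric space $\mathbb R\times L^0(\mathbb Q^*)$. For $\mu$-a.e. $y$, its value therefore lies in the support of the image of $\varrho$.

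For such a $y$, we can choose tuples satisfying (7.8) along which each $y_i\to y$ and $\chi(y_i)\to\chi(y)$ in measure. By continuity of translation, $X^{|\mathbf y|}\to X^{jy}$ in $\mathbb Q$-probability, as $[0,\infty]$-valued variables. Pass to an a.e. convergent subsequence. Fatou's lemma and then Jensen's inequality give
$$A'\,(\mathbb E_b\chi(y))^j\le X^{jy}\qquad\mathbb Q\text{-a.s., for all }j\text{ and }\mu\text{-a.e. }y.\tag{7.9}$$

### Step 5: Identification of the directing measure

We have $\mathbb P(X(z)>t)\le g(z)/(1-e^{-t})$. Lemma 6.2(a) thus shows that $e^{\gamma jy}X^{jy}\to0$ in $\mathbb Q$-probability as $j\to\infty$, for all $\gamma<\alpha$ and positive $y\in\mathbb G$.

By (7.9), $\mathbb E_b\chi(y)\le e^{-\alpha y}$ for a.e. $(b,y)$ with $A'(b)>0$. Both sides have $\mu$-integral $1$, so they are equal a.e. Take $j=1$ in (7.9) and let $L\to\infty$, using (7.7). This gives
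$$1-e^{-X(x)}\le e^{\alpha y}X(x+y)\qquad\mathbb Q\otimes\mu\text{-a.e.}$$

For $s\le1$ we have $u_s\ge u$, so the same argument applies to $u_s$. Divide the resulting inequality by $s$ and let $s\downarrow0$ to obtain $X(x)\le e^{\alpha y}X(x+y)$. Equality holds a.e.: this is trivial where $X(x)=\infty$, and follows from Lemma 5.2 elsewhere.

Thus $\mu$-a.e. $y$ is an a.e. period of $e^{\alpha x}X(x)$. Lemma 5.3 completes the proof of Proposition 7.1. ∎

## 8. The proofs of Theorems 2.1 and 2.2

*Proof of Theorem 2.1.* Combine Lemma 6.1 with Proposition 7.1 for $\theta=0$. Theorem 1.1 is the nongeometric case. ∎

*Proof of Theorem 2.2.* In case (b), $\mu_\alpha$ has mean zero. Lemma 5.2 lets us apply Lemma 5.5 pathwise to $e^{\alpha x}X(x)$, and Lemma 5.3 finishes the proof. In the other cases we assume (A6), and that $u$ is not a.e. equal to $q$.

Case (c) follows from Lemma 6.2(b) and Proposition 7.1. Case (d) follows in the same way under (A4b), and from Lemma 6.3 under (A4a).

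If $T$ is geometric, Lemma 6.2(a) says that $g(x)\le e^{-\alpha x/2}$ for all large $x\in\mathbb G$, so the argument for (d) applies. In the nongeometric case of (e), the same lemma provides, for each large $x$, an $x'\in[x-1,x]$ with $g(x')\le e^{-\alpha x'/2}$. Since $g(x)\le Cg(x')$, condition (d) holds again.

Finally, let $T$ be spread out. Some $\mu_\alpha^{*n}$ dominates $c\lambda$ on an interval $[a,a+2\delta]$, with $c,\delta>0$. Iterating (6.1) gives
$$g(x)\ge c\int_{x+a}^{x+a+2\delta}g\,d\lambda,\qquad X(x)\ge c\int_{x+a}^{x+a+2\delta}X\,d\lambda\quad\text{a.s.}$$
By Lemma 6.2(a), every sufficiently distant interval of length $\delta$ contains an $x$ with $g(x)\le e^{-\alpha x/2}$. So the first inequality yields $\int_0^\infty g\,d\lambda<\infty$. Hence $\sum_{j\ge0}g(x+j\delta)<\infty$ for some $x$, and then $\sum_j(1-e^{-X(x+j\delta)})<\infty$ a.s. The second inequality now verifies the hypothesis of Lemma 5.4. ∎

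*Proof of Proposition 3.1.* Let $m_K$ be the Laplace transform of $\mu^{[K]}$. For large $K$ the sets $\{m_K\le1\}$ are compact. They decrease to the empty set, so they are eventually empty.

Let $\beta$ minimize such an $m_K$. Then $\nu(dy)=e^{-\beta y}\mu^{[K]}(dy)/m_K(\beta)$ has mean zero. By Lemma 5.2, $H(x)=e^{\beta x}X(x)$ satisfies
$$H(x)\ge m_K(\beta)\int H(x+y)\nu(dy).$$
By Lemma 5.5, the points of $\operatorname{supp}\nu$ are a.e. periods of $H$. Since $m_K(\beta)>1$, this forces $H\in\{0,\infty\}$, and so $H=X$ a.e. Letting $K\to\infty$ shows that $X$ a.e. does not depend on $x$. ∎

*Proof of Corollary 3.2.* As $N<\infty$, the probability $u(x)$ of finitely many visits is a solution. Moreover, $e^{-X_n(x)}$ is the conditional probability of that event given $\mathcal A_n$. Hence $X(x)\in\{0,\infty\}$ a.s. By (F2), this excludes $0<h<\infty$ in (4.1). ∎

## 9. Nonclassical solutions

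In both examples each vertex independently receives a *type*, which determines the law of the displacements of its children. A *step of type $k$* is a possible displacement from a vertex of type $k$. We write $\Sigma$ for the set of finite sums of steps, including $0$.

In terms of $g$, the equation reads $g=Gg$, where
$$Gg(x)=1-\mathbb E\prod_i\big(1-g(x+S(i))\big).$$
The map $G$ is increasing. Since $N<\infty$ in both examples, it commutes with pointwise limits.

### Proof of Theorem 2.3(a)

Put $b_k=2k^2$, $\varepsilon_k=1/(b_1\cdots b_k)$ with $\varepsilon_0=1$, and
$$z_k=3^k-1,\qquad a_k=z_k-z_{k-1},\qquad I_k=[z_k,z_k+\varepsilon_k).$$
A vertex has type $k\ge1$ with probability $2^{-k}$. It then has $2^{k+2}$ children at each of the displacements $a_k-j\varepsilon_k$, $0\le j<b_k$.

These weights are nongeometric, and $\mathbb EN^p<\infty$ for $p<1$. On $(0,\infty)$ the function $m$ is finite and decreases from $\infty$ to $0$. The variable $V$ is bounded. So all the stated assumptions hold.

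As $y$ runs through the steps of type $k$, the sets $I_k-y$ partition $I_{k-1}$. Let $g_0=\sum_{k\ge0}2^{-k-2}\mathbf 1_{I_k}$. On $I_{k-1}$ we have $Gg_0\ge2^{-k}(1-e^{-1})\ge g_0$, so $Gg_0\ge g_0$ everywhere. For $B=\bigcup_k(I_k-\Sigma)$ we have $G\mathbf 1_B\le\mathbf 1_B$. Hence $G^ng_0$ increases to a fixed point $g$ with $g_0\le g\le\mathbf 1_B$.

Let $x\in B\cap[1,2)$, and write $x+\sigma\in I_k$ with $\sigma\in\Sigma$ and $k$ minimal. Then $k\ge1$. Steps of type greater than $k$ are too long to occur in $\sigma$, and a step of type $k$ would contradict minimality. So $\sigma\in\varepsilon_{k-1}\mathbb Z$, and $x\in[0,\varepsilon_k)+\varepsilon_{k-1}\mathbb Z$. Therefore
$$\lambda(B\cap[1,2))\le\sum_k1/b_k<1.$$
Thus $g$ is positive on $[0,1)$ and vanishes on a set of positive measure. A classical $g$ is a.e. positive or a.e. zero. ∎

### Proof of Theorem 2.3(b)

We again force the process through a chain of sparse targets. To make $g$ tend to zero, we arrange that a step of length $y$ keeps a distant target within reach with probability at most about $e^{-y}$. The following geometry provides this.

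For a large integer $n$, put
$$z=n^2,\qquad K=n^3,\qquad\tau=n^{-6},\qquad d_*=z+n/10.$$
Let $\mathbb T=(\mathbb R/4K\mathbb Z)^K$ carry the maximum distance. Let $\Delta(s)=\{\xi\in[0,\infty)^K:\sum\xi_i\le s\}$ and
$$C=\big\{\xi\in\Delta(K):\#\{i:\xi_i\ge t\}\le K(e^{-t}+1/n)\text{ for all }t\ge0\big\}.$$
For $0\le d\le d_*$, let $C(d)$ consist of the sums $\xi+\xi'+\xi''$, where $\xi\in C$, where $\xi'\in\Delta(d)$ has at most $2d$ nonzero coordinates, and where $\|\xi''\|_\infty\le d\tau$. Put $C(d)=\emptyset$ for $d<0$. All these sets embed in $\mathbb T$. At any point of $C(d)$,
$$\text{the fraction of coordinates that are at least }t\ge0\text{ is at most }e^{-t}+4/n.\tag{9.1}$$

**Lemma 9.1.** *For large $n$, there is a finite set $\mathcal S\subset\mathbb T$ such that $E=\mathcal S+C$ has normalized volume at least $e^{-z+n/3}$, and no point lies in more than $K^2$ of the sets $s+C(d_*)$, $s\in\mathcal S$.*

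*Proof.* A uniform point of $\Delta(K)$ is a vector of i.i.d. standard exponentials divided by a factor $1+O_{\mathbb P}(K^{-1/2})$. Its empirical tail is therefore uniformly within $O_{\mathbb P}(K^{-1/2})=o_{\mathbb P}(1/n)$ of $e^{-t}$, by [9]. So $C$ fills at least half of $\Delta(K)$. With $v_*=\operatorname{vol}\Delta(K+d_*+3)$, expanding the logarithm gives
$$\frac{\operatorname{vol}C}{v_*}\ge\frac12\Big(1+\frac{d_*+3}K\Big)^{-K}=e^{-z+2n/5+O(1)}.$$

Let $\mathcal S$ be a Poisson process of intensity $1/v_*$. For large $n$, the expected normalized volume of $E$ is at least $2e^{-z+n/3}$.

For $\zeta\in\mathbb T$, choose $\zeta'$ on the grid of mesh $1/K$ with $\zeta'-\zeta\in[1/K,2/K]^K$. Then $\zeta-s\in C(d_*)$ implies $\zeta'-s\in\Delta(K+d_*+3)$. The number of $s$ with the latter property is Poisson with mean $1$. So the multiplicity bound fails with probability at most $(4K^2)^K/(K^2)!\le e^{-z}$, and some realization has both properties. ∎

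**The weights.** Fix a large $n_1$ and put $n_{k+1}=n_k^4$. A subscript $k$ on the objects above refers to $n=n_k$. Put $z_0=0$, $a_0=1$, $M_0=5$ and, for $k\ge1$,
$$a_k=z_k-z_{k-1},\qquad p_k=n_k^{-28},\qquad M_k=\lceil n_k^{25}e^{a_k}\rceil,\qquad R_k=(M_k+1)^{2z_k+2k+6}.$$

Starting from $\eta_0=\tau_1/8$, make the following choices for $k=1,2,\dots$ in turn.

1. Choose an integer $\Lambda_k\ge\max(3/\eta_{k-1},96K_k/\tau_k)$, and define the homomorphism $\pi_k:\mathbb R\to\mathbb T_k$ by $\pi_k(x)=4K_k(\Lambda_kx,\dots,\Lambda_k^{K_k}x)$. Prescribing digits in base $\Lambda_k$ shows that every interval of length $1/\Lambda_k$ has a $\tau_k/24$-dense image.
2. Choose a positive $\ell_k\le\eta_{k-1}/3$ such that $\pi_k$ varies by at most $\tau_k/24$ over distance $\ell_k$.
3. Put $\eta_k=\min\big(\tau_{k+1}/8,\ \ell_k/(32R_kn_k)\big)$.

The displacement $Y_j$ of type $j$ is the limit of approximations $Y^{(k)}$, $k\ge0$. These equal $a_j$ for $k<\max(j,1)$. Each later level $k$ has a target in $\mathbb T_k$:

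- for $k=j$, an independent uniform point $U$;
- for $k>j$, the point $-a_j^{-1}Y^{(k-1)}(\mathbf e_{i_1}+\dots+\mathbf e_{i_{a_j}})$, where the $\mathbf e_i$ are the unit vectors and the indices are fresh, independent and uniform.

Move $Y^{(k-1)}$ measurably, by at most $1/\Lambda_k$, so that its image under $\pi_k$ is within $\tau_k/24$ of the target. Then add an independent uniform variable on $[0,\ell_k]$ to obtain $Y^{(k)}$.

It follows that $|Y_j-Y^{(k)}|\le\eta_k$, and that $\pi_k(Y_j)$ is within $\tau_k/8$ of its target. Also $Y_j\ge1/2$. Since $\eta_k/\ell_k\to0$, the law of $Y_j$ has no atoms.

With probability $p_j$, a vertex has type $j$ and $M_j$ children, whose displacements are independent copies of $Y_j$. Put $w_j=p_jM_j\mathbb Ee^{-Y_j}$. For $j\ge1$ we have $n_j^{-3}/2\le w_j\le2n_j^{-3}$. Choose $p_0$, which is close to $e/5$, so that $\sum_{j\ge0}w_j=1$. With the remaining probability a vertex has no children.

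Then $T$ is nongeometric and (A1)–(A3) hold with $\alpha=1$. Condition (A4a) holds because $\sum_{j\ge1}w_j(a_j+\log n_j)<\infty$.

**The targets.** Let $I_0=(-1/4,1/4)$. Let $I_k$ be the open $\ell_k$-neighbourhood of
$$\{x:\operatorname{dist}(x-a_k,I_{k-1})\le\eta_{k-1},\ \operatorname{dist}(\pi_k(x),E_k)\le\tau_k/8\}.$$
Then $I_k\subset(z_k-\frac12,z_k+\frac12)$. Put $J_k=I_k-\Sigma$, and let $J_k^+$ be the open $3\eta_k$-neighbourhood of $J_k$. By construction,
$$\mathbb P(x+Y_k\in I_k)\ge e^{-z_k+n_k/3}\qquad(x\in I_{k-1}).\tag{9.2}$$
In particular, no $I_k$ is empty. Inequality (9.2) also holds with $J$ in place of $I$, and
$$J_{k+1}-y\subset J_k^+\quad\text{for every step }y\text{ of type }k+1.\tag{9.3}$$

For $x\ge-k$, let $\phi_k(x)$ be the number of $s\in\mathcal S_k$ with $\pi_k(x)-s\in C_k(z_k+1-x)$. Then $\phi_k\le K_k^2$, and $\phi_k\ge1$ on $I_k$.

Let $j<k$. Then $-\pi_k(Y_j)$ is within $\tau_k/4$ of $a_j^{-1}Y_j\sum_l\mathbf e_{i_l}$. By the definition of $C_k(d)$, any $s$ counted by $\phi_k(x+Y_j)$ is therefore counted by $\phi_k(x)$. Moreover, for such an $s$, the coordinates $i_1,\dots,i_{a_j}$ of $\pi_k(x)-s$ must all be at least $Y^{(k-1)}/a_j-2/K_k$. By (9.1), the conditional probability of this given $Y^{(k-1)}$ is at most $(e^{-Y^{(k-1)}/a_j}+5/n_k)^{a_j}$. Hence
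$$\phi_k(x+Y_j)\le\phi_k(x),\qquad\mathbb E\phi_k(x+Y_j)\le e^{16a_j/n_k}\,\mathbb Ee^{-Y_j}\,\phi_k(x).\tag{9.4}$$
Since $a_{k-1}/n_{k+1}\le n_k^{-7/2}$, it follows that
$$\sum_{j<k}p_jM_j\,\mathbb E\phi_{k+1}(x+Y_j)\le(1-w_k)e^{16a_{k-1}/n_{k+1}}\phi_{k+1}(x)\le\Big(1-\frac{w_k}2\Big)\phi_{k+1}(x).\tag{9.5}$$

**The solution.** Say that $v$ *lies at* $x+S(v)$. Let $F_k$ be the event that some vertex of type $k+1$ lies in $J_k$, and put $g_k(x)=\mathbb P(F_k)$. We claim that, for $k\ge1$ and $x\ge-k$,
$$\mathbb P(F_k\setminus F_{k+1})\le e^{-n_{k+1}},\qquad\mathbb P(F_{k+1}\setminus F_k)\le10/n_k.\tag{9.6}$$
Explore the tree in breadth-first order.

For the first bound, consider the children of the first vertex that realizes $F_k$. By (9.2), the probability that none of them realizes $F_{k+1}$ is at most
$$\exp\big(-M_{k+1}p_{k+2}e^{-z_{k+1}+n_{k+1}/3}\big)\le\exp\big(-n_{k+1}^{-112}e^{n_{k+1}/3-\sqrt{n_{k+1}}}\big)\le e^{-n_{k+1}}.$$

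For the second bound, let $v$ have type $k+2$, with $x+S(v)+\sigma\in I_{k+1}$ and $\sigma\in\Sigma$. All steps making up $S(v)+\sigma$ have type at most $k+1$, because the others are too long. There are two cases.

*Case 1: none of these steps has type $k+1$.* By (9.4), $\phi_{k+1}\ge1$ all along the ancestral line of $v$. This holds in particular at the first vertex on that line of type at least $k$. By (9.5), the expected number of such first vertices is at most
$$2p_k\cdot\frac2{w_k}\cdot K_{k+1}^2\le\frac8{n_k}.$$

*Case 2: one of them has type $k+1$.* By (9.3), some vertex of type $k+1$ or $k+2$ lies in $J_k^+$. Outside $F_k$, one of three things must then happen.

- The root has one of these two types. This has probability at most $2p_{k+1}$.
- The first vertex in $J_k$ having one of these two types has type $k+2$. This has probability at most $p_{k+2}/p_{k+1}$.
- A vertex other than the root lies in $J_k^+\setminus J_k$.

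In the last event the parent has type at most $k$ and lies below $z_k+1$, so there are at most $R_k$ candidates. The components of $J_k$ have length at least $2\ell_k$. The uniform variable added at level $k$ therefore puts a given candidate within $3\eta_k$ of $\partial J_k$ with probability at most $32\eta_k/\ell_k$. So the last event has probability at most $1/n_k$. Adding these bounds proves (9.6).

By (9.6), $g_k$ converges to some $g$, uniformly on every right half-line. Now $Gg_k(x)$ is the probability that a vertex other than the root realizes $F_k$. Thus $|g_k-Gg_k|\le p_{k+1}$, and $g=Gg$.

Each $Gg_k$ is continuous, because $\partial J_k$ is countable, the displacements have no atoms, and only finitely many vertices lie below any given level. Hence $g$ is continuous.

For $x\ge z_k+1$ we have $g_k(x)=0$, so $g(x)\le20/n_k$ by (9.6). As $z_{k+1}=n_k^8$, this gives $g(x)=O(x^{-1/8})$. On the other hand, on the nonempty open set $I_k$,
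$$g\ge p_{k+1}-2e^{-n_{k+1}}\ge\tfrac12z_k^{-56}.$$
Under (A4a) we have $\mathbb EW<\infty$, by [12] and (F1). A classical $g$ that tends to zero is therefore $O(e^{-x})$ outside a null set. So the solution $f(t)=1-g(-\log t)$ is not classical. ∎

## References

1. M. Aguerrea, C. Gomez and S. Trofimchuk (2012). On uniqueness of semi-wavefronts. *Math. Ann.* 354, 73–109.
2. G. Alsmeyer, J. D. Biggins and M. Meiners (2012). The functional equation of the smoothing transform. *Ann. Probab.* 40, 2069–2105.
3. G. Alsmeyer and B. Mallein. A simple method to find all solutions to the functional equation of the smoothing transform. arXiv:1907.04111.
4. A. A. Alzaid, C. R. Rao and D. N. Shanbhag (1987). Solution of the integrated Cauchy functional equation using exchangeability. *Sankhyā A* 49, 189–194.
5. J. D. Biggins and A. E. Kyprianou (1997). Seneta–Heyde norming in the branching random walk. *Ann. Probab.* 25, 337–360.
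6. A. Dembo and O. Zeitouni (1998). *Large Deviations Techniques and Applications*, 2nd ed. Springer.
7. O. Diekmann and H. G. Kaper (1978). On the bounded solutions of a nonlinear convolution equation. *Nonlinear Anal.* 2, 721–737.
8. R. Durrett and T. M. Liggett (1983). Fixed points of the smoothing transformation. *Z. Wahrsch. Verw. Gebiete* 64, 275–301.
9. A. Dvoretzky, J. Kiefer and J. Wolfowitz (1956). Asymptotic minimax character of the sample distribution function and of the classical multinomial estimator. *Ann. Math. Statist.* 27, 642–669.
10. W. Feller (1971). *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley.
11. Q. Liu (1998). Fixed points of a generalized smoothing transformation and applications to the branching random walk. *Adv. in Appl. Probab.* 30, 85–112.
12. R. Lyons (1997). A simple path to Biggins' martingale convergence for branching random walk. In *Classical and Modern Branching Processes*, 217–221. Springer.
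13. J. Neveu (1988). Multiplicative martingales for spatial branching processes. In *Seminar on Stochastic Processes 1987*, 223–242. Birkhäuser.
14. C. R. Rao and D. N. Shanbhag (1994). *Choquet–Deny Type Functional Equations with Applications to Stochastic Models*. Wiley.
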